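\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title[Sharp conformal boundary rigidity]{Sharp stability in the conformal boundary rigidity problem for Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the boundary distance function determines the conformal factor of a simple Finsler metric with a two-sided Lipschitz estimate between $H^s$ and $H^{s+1/2}$, for every $-1/2\le s<1/2$. The estimate holds in all dimensions $n\geq 2$, up to the boundary, and uniformly on compact subsets of $C^2$. The metrics need not be reversible or close to each other, and only one of them has to be simple. As a consequence we obtain optimal H\"older exponents for data measured in $L^2$. An example shows that $C^2$ cannot be replaced by $C^{1,\alpha}$ for any $\alpha<1$.
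\end{abstract}

\maketitle

\section{Introduction}

The {\it boundary rigidity problem} asks for the wave speed inside a body, given the times that waves need to travel between points of its surface. In an anisotropic or moving medium these times are the distances of a Finsler metric. We study the case in which the anisotropy is known and a scalar factor is to be found, and we determine exactly how an error in the travel times compares with an error in that factor.

Let $D\subset\R^n$, $n\ge2$, be the closure of a bounded connected open set $D^o$ with smooth boundary. A Finsler metric is a function $F(x,v)$ on $TD$ which is positive for $v\neq0$, positively homogeneous of degree one in $v$, and such that $\p_v^2F^2$ is positive definite for $v\ne0$. Its regularity is always understood away from $v=0$. We do not assume that $F(x,-v)=F(x,v)$. The distance $\tau(x,y)$ is the infimum of the $F$-lengths of Lipschitz curves in $D$ from $x$ to $y$. The metric is {\it simple} if
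\begin{enumerate}
\item $\p D$ is strictly convex with respect to $F$;
\item for each $x\in D$ the map $\exp_x$, defined on the vectors whose geodesics stay in $D$ up to time $1$, is a $C^1$ diffeomorphism onto $D$.
\end{enumerate}
Throughout, $F_0$ is a fixed $C^3$ Finsler metric on $D$, and
$$F=\lambda F_0,\qquad \tilde F=\tilde\lambda F_0$$
with positive $\lambda,\tilde\lambda\in C^2(D)$. Their distances are $\tau$ and $\tilde\tau$. We call $\lambda$ simple if $\lambda F_0$ is simple.

\begin{definition}
$\Lambda(\lambda_0,\lambda_m,M)$ is the set of simple $\lambda\in C^2(D)$ such that $0<\lambda_0\le\lambda\le\lambda_m$ and $\|D_y\exp_x^{-1}(y)\|<M$ for all $x,y\in D$. For a function $w$ on $\p D\times\p D$ we write $\nabla^Tw$ for its gradient in both variables, and
$$\|w\|_{\cL^q}^q=\int_{\p D}\int_{\p D}|w(x,y)|^q\,\frac{dS_x\,dS_y}{|x-y|^{n-2}}.$$
\end{definition}

For reversible $F_0\in C^5$ and $C^3$ factors in this class, Lam and Zhou \cite{LZ} proved
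\begin{equation}\label{LZ}
\|\lambda-\tilde\lambda\|_{L^2(D)}\le C\|\nabla^T(\tau-\tilde\tau)\|_{\cL^1}^{1/2}.
\end{equation}
This estimate is of H\"older type and uses a full derivative of the data. The linearized problem suggests a Lipschitz estimate with half a derivative.

To state such an estimate we regard the data as a function on straight lines. If $D$ carries a simple metric, the geodesics from an interior point show that $\p D$ is diffeomorphic to $\mathbb S^{n-1}$. Fix a smooth diffeomorphism $\iota:\p D\to\mathbb S^{n-1}$, and let $\mathcal T=\{(\theta,z)\in\mathbb S^{n-1}\times\R^n: z\cdot\theta=0\}$ be the space of oriented lines.

\begin{definition}
For $w$ on $\p D\times\p D$ and $(\theta,z)\in\mathcal T$ with $|z|<1$, put
$$w^\sharp(\theta,z)=w\big(\iota^{-1}(z-\rho\theta),\iota^{-1}(z+\rho\theta)\big),\qquad\rho=\sqrt{1-|z|^2},$$
and put $w^\sharp=0$ for $|z|\ge1$. For $0\le\nu\le1$, and for $f$ on $D$, let
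$$\|w\|_{\cH^\nu}=\|w^\sharp\|_{H^\nu(\mathcal T)},\qquad \|f\|_{H^s_D}=\|1_Df\|_{H^s(\R^n)}.$$
\end{definition}

Neither norm involves a Finsler metric. Up to equivalence the first does not depend on $\iota$, by Lemma \ref{lines} below. The second is equivalent to the usual $H^s(D)$ norm if $|s|<1/2$, and to the dual norm of $H^{1/2}(D)$ if $s=-1/2$.

\begin{theorem}\label{main}
Let $\cK,\tilde\cK$ be compact subsets of $C^2(D)$ consisting of positive functions, and suppose that every element of $\cK$ is simple. Let $-\frac12\le s<\frac12$. There is $C>0$ such that
\begin{equation}\label{sharp}
C^{-1}\|\lambda-\tilde\lambda\|_{H^s_D}\le\|\tau-\tilde\tau\|_{\cH^{s+1/2}}\le C\|\lambda-\tilde\lambda\|_{H^s_D}
\end{equation}
for all $\lambda\in\cK$ and $\tilde\lambda\in\tilde\cK$.
\end{theorem}

Writing $\asymp$ for a two-sided bound, the cases $s=0$ and $s=-1/2$ read
\begin{gather*}
\|\lambda-\tilde\lambda\|_{L^2(D)}\asymp\|\tau-\tilde\tau\|_{\cH^{1/2}},\\
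\|\lambda-\tilde\lambda\|^2_{H^{-1/2}_D}\asymp\int_{\p D}\int_{\p D}|\tau-\tilde\tau|^2\,\frac{dS_x\,dS_y}{|x-y|^{n-3}}.
\end{gather*}
The second is a Lipschitz estimate with no derivative of the data. Since \eqref{sharp} is two-sided, its norms cannot be improved. At $s=1/2$ both norms are already infinite for $\tilde\lambda=2\lambda$.

For Riemannian metrics, estimates with one derivative of the data go back to Mukhometov \cite{Mu77,Mu81} and Beylkin \cite{Be}; see also Bernstein and Gerver \cite{BG}. For $C^3$ factors fixed near the boundary, Tarikere and Zhou \cite{TZ} bound $\|\lambda-\tilde\lambda\|_{L^2}$ above by the $H^1$ norm of the data and below by its $L^2$ norm, which leaves a gap of one derivative. Linearization gives local conditional H\"older estimates \cite{SU} and, for lens data, local estimates of Lipschitz type \cite{BZ}. The gain of exactly half a derivative is known for the {\it linear} problem: see \cite[Theorem II.5.1]{Na} for straight lines, and Assylbekov and Stefanov \cite{AS} and Paternain and Salo \cite{PS} for smooth Riemannian metrics. The linear problem for nonsmooth Riemannian metrics is studied in \cite{IK,IKL,KMS}. We are not aware of an earlier proof of \eqref{sharp}, even for smooth conformally Euclidean metrics.

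One step of the proof is the following estimate, which needs no compactness.

\begin{theorem}\label{energy}
For $\lambda,\tilde\lambda\in\Lambda(\lambda_0,\lambda_m,M)$,
$$\|\lambda-\tilde\lambda\|_{L^2(D)}\le C\|\nabla^T(\tau-\tilde\tau)\|_{\cL^2},$$
where $C$ depends only on $\lambda_0,\lambda_m,M,F_0$ and $D$.
\end{theorem}

As $\nabla^T(\tau-\tilde\tau)$ is bounded, this contains \eqref{LZ}. Its reversible two-dimensional case is noted in \cite{LZ}. Theorem \ref{energy} is a Finsler form of the classical inequalities of \cite{BG,Be}, and we claim no novelty for its proof, which uses Santal\'o's formula as Croke \cite{Cr} and Ivanov \cite{Iv} do.

For Theorem \ref{main} we write $\tilde\tau-\tau$ as an X-ray transform plus a remainder. The main point is that the remainder can be bounded in the {\it same} norms as the linear term, times a positive power of $\|\lambda-\tilde\lambda\|_{C^2}$. This removes the usual H\"older loss. For the linear term we follow the normal operator approach of \cite{SU,AS}. The smooth calculus used there does not apply to $C^2$ metrics, and we replace it by a velocity averaging lemma, proved by adapting the commutator method of Jabin, Lin and Tadmor \cite{JLT}.

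Theorem \ref{main} has the following consequences for norms of integer order.

\begin{corollary}\label{cor}
Let $\lambda\in\cK$ and $\tilde\lambda\in\tilde\cK$ be as in Theorem \ref{main}. Then
\begin{equation}\label{product}
\|\lambda-\tilde\lambda\|^2_{L^2(D)}\le C\|\tau-\tilde\tau\|_{\cL^2}\|\nabla^T(\tau-\tilde\tau)\|_{\cL^2}.
\end{equation}
If $k\ge2$ is an integer and $\|\lambda-\tilde\lambda\|_{H^k(D)}\le R$, then
\begin{equation}\label{holder}
\|\lambda-\tilde\lambda\|_{L^2(D)}\le C_kR^{\frac1{2k+1}}\|\tau-\tilde\tau\|_{\cH^0}^{\frac{2k}{2k+1}},
\end{equation}
and the exponent $2k/(2k+1)$ cannot be increased.
\end{corollary}

The regularity in Theorem \ref{main} cannot be lowered to $C^{1,\alpha}$.

\begin{proposition}\label{example}
Let $D$ be the unit ball, $F_0$ the Euclidean metric, $\lambda=1$ and $0<\alpha<1$. There are smooth $\tilde\lambda_h\not\equiv1$ such that, as $h\to0$,
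$$\tilde\lambda_h\to1\ \text{ in }C^{1,\alpha}(D),\qquad \|\tau-\tilde\tau_h\|_{\cH^{1/2}}\big/\|1-\tilde\lambda_h\|_{L^2(D)}\to0.$$
\end{proposition}

The factors $\tilde\lambda_h$ are not claimed to be simple. The constant in \eqref{sharp} comes from a compactness argument, and we leave open the borderline case of sets that are bounded but not compact in $C^2$.

Section \ref{prelim} collects facts about geodesics and about the spaces $\cH^\nu$. In section \ref{proofs} we derive the results above from a linear estimate and a remainder estimate. These two lemmas are proved in sections \ref{seclinear} and \ref{secremainder}.

\section{Preliminaries}\label{prelim}

Let $G$ be a smooth defining function, negative in $D^o$, which equals the signed Euclidean distance near $\p D$ and is bounded away from zero elsewhere. Put $D_c=\{G\le c\}$. Strict convexity means that $(G\circ\gamma)''>0$ wherever a nonconstant geodesic $\gamma$ is tangent to the boundary.

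We fix an extension of $F_0$ to a neighborhood of $D$. Functions $\varphi\in C^2(D)$ are extended to $C^2_c(\R^n)$ by Hestenes reflection, and conformal factors are extended by applying this to their logarithms. The extension of $\varphi$ is a finite sum of cut-off pullbacks of $1_D\varphi$ by smooth diffeomorphisms, so
\begin{equation}\label{extension}
\|\varphi\|_{H^s(\R^n)}\le C\|\varphi\|_{H^s_D}.
\end{equation}

Let $\mathbf g=\frac12\p_v^2F_0^2$. The Euler--Lagrange equation of $\frac12F^2$ is $\ddot x=S_\lambda(x,\dot x)$, where
\begin{equation}\label{spray}
S_\lambda=S_1+B\,\nabla\log\lambda,\qquad B(x,v)\xi=F_0^2\,\mathbf g^{-1}\xi-2(\xi\cdot v)v.
\end{equation}
Both $S_1$ and $B$ are positively homogeneous of degree two in $v$ and of class $C^1$, also at $v=0$. Hence the geodesic flow is $C^1$, and it depends continuously in $C^1$ on $\lambda\in C^2$. We write $S=S_\lambda$, and $X=v\cdot\nabla_x+S\cdot\nabla_v$ for the generator of the flow.

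For simple $\lambda$ let $\sigma_{x,y}:[0,1]\to D$ be the geodesic from $x$ to $y$. By the Gauss lemma and the first variation formula \cite{Sh}, it is the unique minimizer and
\begin{equation}\label{firstvar}
\nabla_x\tau=-\p_vF(x,\dot\sigma_{x,y}(0)),\qquad\nabla_y\tau=\p_vF(y,\dot\sigma_{x,y}(1))\qquad(x\neq y).
\end{equation}
By strict convexity, for $x\ne y$ it can meet $\p D$ only at its endpoints, and only transversally.

\begin{lemma}\label{open}
If $\lambda_*$ is simple on $D$, then every $\lambda$ sufficiently close to $\lambda_*$ in $C^2$ is simple on $D_c$ for all $0\le c\le\eta$, where $\eta>0$ depends only on $\lambda_*$.
\end{lemma}

\begin{proof}
Strict convexity is an open condition. Let $\mathcal D(\lambda,c)$ be the set of $(x,v)$ whose geodesic stays in $D_c$ on $[0,1]$. The set $\mathcal D(\lambda_*,0)$ is compact because its geodesics minimize. If $(\lambda_j,c_j)\to(\lambda_*,0)$, all limit points of a sequence $(x_j,v_j)\in\mathcal D(\lambda_j,c_j)$ lie in $\mathcal D(\lambda_*,0)$. Such a sequence is bounded, since these sets are star-shaped in $v$. Thus $\mathcal D(\lambda,c)$ lies in a small neighborhood of $\mathcal D(\lambda_*,0)$. By continuity of $\exp$ and $\p_v\exp$ in $(\lambda,x,v)$, the map $\exp_x$ remains injective there, with invertible differential. Its image is closed. By strict convexity, a vector mapped into the interior of $D_c$ is an interior point of the domain of $\exp_x$. So the image meets the interior of $D_c$ in a nonempty open and closed set, and therefore equals $D_c$.
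\end{proof}

When $\lambda$ ranges over a compact set $\cK$ of simple factors, we fix a small $\eta$ that works for all of them and put $D'=D_{\eta/2}$. Constants are then uniform over $\cK$. With $r=|x-y|$ and $\sigma=\sigma_{x,y}$, we have on $D_\eta\times D_\eta$
\begin{gather}
|\dot\sigma|\asymp\tau\asymp r,\qquad|\nabla_{x,y}\sigma|+|\nabla_{x,y}\dot\sigma|\le C,\label{geo1}\\
|\dot\sigma-(y-x)|\le Cr^2,\qquad|\nabla_{x,y}(\dot\sigma-(y-x))|\le Cr.\label{geo2}
\end{gather}
The derivative bound in \eqref{geo1} comes from the implicit function theorem. For \eqref{geo2}, note that $\dot\sigma-(y-x)$ has mean zero on $[0,1]$ and derivative $S(\sigma,\dot\sigma)$, and that $|S|\le Cr^2$ and $|\nabla S|\le Cr$ along $\sigma$.

Let $\Gamma\subset\p D_\eta\times\mathbb S^{n-1}$ be the set of strictly inward directions, with the measure $d\ell$ and the Sobolev norms of this product. Let $\gamma_\ell$ be the maximal unit speed geodesic of $D_\eta$ issued from $\ell\in\Gamma$. The map
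\begin{equation}\label{flowbox}
(\ell,t,\kappa)\mapsto(\gamma_\ell(t),\kappa\dot\gamma_\ell(t)),\qquad\kappa>0,
\end{equation}
gives $C^1$ coordinates on $D_\eta^o\times(\R^n\setminus0)$ in which $X=\kappa\p_t$. The geodesics meeting $D'$ lie in a fixed compact subset of $\Gamma$. For $w$ on $\p D\times\p D$, put $w^\lambda(\ell)=w(x,y)$ if $\gamma_\ell$ enters $D^o$ at $x$ and leaves it at $y$, and $w^\lambda(\ell)=0$ if $\gamma_\ell$ misses $D^o$.

\begin{lemma}\label{lines}
For $0\le\nu\le1$ and $\lambda\in\cK$ we have $\|w^\lambda\|_{H^\nu(\Gamma)}\asymp\|w\|_{\cH^\nu}$.
\end{lemma}

\begin{proof}
Let $\Psi$ send a geodesic crossing $D^o$ from $x$ to $y$ to the line from $\iota(x)$ to $\iota(y)$. By simplicity, $\Psi$ is a $C^1$ diffeomorphism onto $\{|z|<1\}$, and $w^\lambda=w^\sharp\circ\Psi$. Bi-Lipschitz maps preserve $L^2$ and $H^1$, hence $H^\nu$. So it suffices to extend $\Psi$ to a bi-Lipschitz map across the tangent geodesics.

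Extend $\iota$ to a collar of $\p D$ so that $|\iota|=1+G$, and use it as a coordinate system. As in \cite{AS}, label a nearly tangent geodesic by the point $z$ where $|\gamma|$ is least and by its direction $\theta$ there. By strict convexity this minimum is unique and nondegenerate. So $(\theta,z)\in\mathcal T$, with $|z|$ near $1$, is a $C^1$ parametrization of part of $\Gamma$. Extend $\Psi$ by the identity to $|z|\ge1$.

For $|z|<1$ use the variables $q=(\theta,z/|z|)$ and $p=\rho^2=1-|z|^2$. Since $\ddot\gamma$ is a $C^1$ function of $(\theta,z,t)$, Taylor's formula gives
$$\gamma(t)=z+t\theta+t^2R,\qquad|\gamma(t)|^2=1-\rho^2+t^2c^2,$$
where $R$ and $c$ are $C^1$ in $(\theta,z,t)$, and $c>0$ by strict convexity. For small $\rho$ of either sign, the equation $tc=\rho$ has a $C^1$ solution $t=\rho\,d(q,\rho)$, and $d=1/c$ is positive and $C^1$. Write $d_\pm,R_\pm$ for the values at $\pm\rho$. The endpoints of the chord are $z\pm\rho d_\pm\theta+\rho^2d_\pm^2R_\pm$, so
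$$\frac{x+y}2=z+\rho h_1,\qquad\frac{y-x}2=\rho\,\frac{d_++d_-}2\,(\theta+\rho h_2),$$
where $h_1,h_2$ are $C^1$ in $(q,\rho)$ and vanish at $\rho=0$. Thus $\p_q(\rho h_i)=O(\rho)$ and $\p_p(\rho h_i)=O(1)$. The image $(q',p')=\Psi(q,p)$ consists of the directions of $y-x$ and $x+y$, together with $p'=|y-x|^2/4$. Therefore $\Psi$ is continuous across $p=0$, and
$$\frac{\p(q',p')}{\p(q,p)}=\begin{pmatrix}\mathrm{Id}+O(\rho)&O(1)\\O(\rho^2)&d(q,0)^2+O(\rho)\end{pmatrix}.$$
This matrix and its inverse are bounded for small $\rho$.
\end{proof}

We record two further facts. First, with $p=1-|z|^2\asymp r^2$, the measure $\mu$ of $\mathcal T$ and the gradient on $\mathcal T$ satisfy
\begin{equation}\label{measure}
d\mu\asymp r^{3-n}dS_x\,dS_y,\qquad|\nabla w^\sharp|\le Cr^{-1}|\nabla^Tw|.
\end{equation}
Indeed, a chord of length $r$ of the unit sphere makes an angle with cosine $r/2$ with both normals, so there $d\mu=(r/2)^2r^{1-n}dS_xdS_y$. The gradient bound follows from $|\nabla\rho|\le1/\rho$. Second, complex interpolation \cite[Theorem 6.4.5]{BL} gives, for $u$ supported in $\{|z|\le1\}\subset\mathcal T$,
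\begin{equation}\label{GN}
\|u\|_{H^\nu}\le C\|u\|_{L^{p_0}}^{1-\nu}\|u\|_{W^{1,p_1}}^\nu,\qquad\frac12=\frac{1-\nu}{p_0}+\frac\nu{p_1},\quad1<p_0,p_1<\infty.
\end{equation}

\section{Proof of the main theorems}\label{proofs}

For simple $\lambda$ and $x,y\in\p D$, let
$$If(x,y)=\int_0^1f(\sigma_{x,y})F(\sigma_{x,y},\dot\sigma_{x,y})\,dt$$
be the X-ray transform. Given $\tilde\lambda$, put $\varphi=\log(\tilde\lambda/\lambda)$. Then
\begin{equation}\label{split}
\tilde\tau-\tau=I(e^\varphi-1)-Q,\qquad Q(x,y)=\int_0^1\tilde F(\sigma_{x,y},\dot\sigma_{x,y})\,dt-\tilde\tau(x,y)\ge0.
\end{equation}
Theorem \ref{main} rests on the next two lemmas. In both, $\cK\subset C^2(D)$ is a compact set of simple factors and $-\frac12\le s<\frac12$.

\begin{lemma}\label{linear}
For $\lambda\in\cK$ and $f\in C^2(D)$ we have $\|If\|_{\cH^{s+1/2}}\asymp\|f\|_{H^s_D}$.
\end{lemma}

\begin{lemma}\label{remainder}
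If $\lambda,\tilde\lambda\in\cK$ and $\eps=\|\varphi\|_{C^2(D)}$ is sufficiently small, then
$$\|Q\|_{\cH^{s+1/2}}\le C\eps^{1/2-s}\|\varphi\|_{H^s_D}.$$
\end{lemma}

Their proofs occupy sections \ref{seclinear} and \ref{secremainder}. We begin with Theorem \ref{energy}, which uses neither of them.

\begin{proof}[Proof of Theorem \ref{energy}]
Since $\dot\sigma_{x,y}(0)=\exp_x^{-1}y$ has size comparable to $r$, and $|\p_v^2F|\le C/|v|$, formula \eqref{firstvar} gives
\begin{equation}\label{mixed}
|\nabla\tau|\le C,\qquad|\nabla_x\nabla_y\tau|\le C/r,
\end{equation}
with $C$ as in the statement. Off the diagonal of $\p D\times\p D$, let $\omega=-d(d_x\tau)=d(d_y\tau)$ and $d\mu_\lambda=|\omega^{n-1}|/(n-1)!$.

On the unit cotangent bundle, the geodesic flow preserves the canonical form $\alpha=\xi\cdot dx$, and $\alpha=1$ on its generator. Every orbit over $D^o$ comes from exactly one inward covector at $\p D$. These covectors are parametrized by $(x,y)$, and on them $\alpha=-d_x\tau$. Integrating $f(x)\,\alpha\wedge(d\alpha)^{n-1}/(n-1)!$ along orbits, and then along fibers, gives Santal\'o's formula
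\begin{equation}\label{santalo}
\int If\,d\mu_\lambda=n\int_Df\lambda^nV\,dx.
\end{equation}
Here $V(x)>0$ is the Lebesgue measure of the dual unit ball of $F_0(x,\cdot)$.

Let $w=\tilde\tau-\tau$. By \eqref{split} and \eqref{santalo}, $\int w\,d\mu_\lambda\le n\int_D(\tilde\lambda-\lambda)\lambda^{n-1}V\,dx$. Exchanging the two metrics and adding, we get
\begin{equation}\label{croke}
n\int_D(\tilde\lambda-\lambda)(\tilde\lambda^{n-1}-\lambda^{n-1})V\,dx\le\int w\,(d\mu_{\tilde\lambda}-d\mu_\lambda).
\end{equation}
The left side is at least $c\|\lambda-\tilde\lambda\|_{L^2}^2$.

The forms $\omega^{n-1}$ and $\tilde\omega^{n-1}$ define the same orientation. Indeed, the sign of $\omega^{n-1}$ is determined by the Jacobian of $y\mapsto-d_x\tau(x,y)$. This map sends $y$ to the initial direction $\theta$ of $\sigma_{x,y}$, and then to $\lambda(x)\p_vF_0(x,\theta)|_{T_x\p D}$. The second step is a local diffeomorphism which depends on $\lambda$ only through a positive factor. The sign of the first step does not depend on $\lambda$, because $\exp_x$ preserves orientation and maps the radial direction to an outward vector at $y$. With this orientation,
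$$d\mu_{\tilde\lambda}-d\mu_\lambda=d(d_yw)\wedge\Omega,\qquad\Omega=\frac1{(n-1)!}\sum_{j=0}^{n-2}\omega^j\wedge\tilde\omega^{n-2-j}.$$
The form $\Omega$ is closed, and $|\Omega|\le Cr^{2-n}$ by \eqref{mixed}. Insert a cutoff which vanishes for $r\le\delta$ and equals one for $r\ge2\delta$, and integrate by parts. This is justified by approximating $\tau,\tilde\tau$ in $C^2$ on the support of the cutoff. As $|w|\le Cr$, the term in which the cutoff is differentiated is $O(\delta)$. Hence the right side of \eqref{croke} equals $-\int d_xw\wedge d_yw\wedge\Omega$, which is at most $C\|\nabla^Tw\|_{\cL^2}^2$.
\end{proof}

The next lemma adapts the familiar Riemannian fact that simplicity can be read off from the boundary distances.

\begin{lemma}\label{unique}
Let $\lambda$ be simple and let $\tilde\lambda\in C^2(D)$ be positive. If $\tau=\tilde\tau$ on $\p D\times\p D$, then $\lambda=\tilde\lambda$.
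\end{lemma}

\begin{proof}
Letting $y\to x$ in $\p D$ shows that $\lambda=\tilde\lambda$ on $\p D$. For distinct $x,x',y\in\p D$ we have $\tau(x,y)<\tau(x,x')+\tau(x',y)$. So an $\tilde F$-minimizer from $x$ to $y$ meets $\p D$ only at its endpoints, and is a geodesic. Vary it by flows of vector fields tangent to $\p D$. This shows that its initial unit covector restricts to $-d_x\tau$ on $T_x\p D$.

The covectors with this restriction form a line. This line meets the boundary of the strictly convex dual unit ball in two points. One belongs to the strictly inward vector $\dot\sigma_{x,y}(0)$, and the other to a strictly outward vector. Hence the minimizer starts in the same direction as $\sigma_{x,y}$. In particular it is unique, and every strictly inward $\tilde F$-geodesic is such a minimizer until it returns to $\p D$.

Consider the $\tilde F$-unit vectors over $D^o$ that are tangent to these minimizers. They form an open set, by transversality at $x$. They also form a closed set: a limit of minimizers through an interior point is a minimizer of positive length, so it has distinct endpoints. By connectedness they are all the unit vectors over $D^o$. The proof of \eqref{santalo} therefore applies to $\tilde F$, with $\mu_{\tilde\lambda}=\mu_\lambda$, and \eqref{croke} gives $\lambda=\tilde\lambda$.
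\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functions $\tilde\lambda-\lambda$, $e^\varphi-1$ and $\varphi$ differ by positive factors which are bounded in $C^1$ together with their reciprocals. So their $H^s_D$ norms are comparable. By Lemma \ref{open}, adding to $\cK$ the elements of $\tilde\cK$ in a small closed neighborhood of $\cK$ gives a compact set of simple factors. Apply Lemmas \ref{linear} and \ref{remainder} to this set. By \eqref{split}, there is $\eps_0>0$ such that \eqref{sharp} holds whenever $\|\varphi\|_{C^2}\le\eps_0$.

The pairs in $\cK\times\tilde\cK$ with $\|\varphi\|_{C^2}\ge\eps_0$ form a compact set. On it, $\|\lambda-\tilde\lambda\|_{H^s_D}$ and $\|\tau-\tilde\tau\|_{\cH^0}$ are continuous and, by Lemma \ref{unique}, positive. It remains to bound $\|\tau-\tilde\tau\|_{\cH^\nu}$ from above, where $\nu=s+\frac12<1$. The function $w=\tilde\tau-\tau$ is uniformly Lipschitz and vanishes on the diagonal. So $w^\sharp$ is continuous and bounded, and $|\nabla w^\sharp|\le Cp^{-1/2}$ by \eqref{measure}. Now use \eqref{GN} with $\max(1,2\nu)<p_1<2$.
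\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $w=\tilde\tau-\tau$. By \eqref{measure},
$$\|p^{-1/4}w^\sharp\|_{L^2}\asymp\|w\|_{\cL^2},\qquad\|p^{1/4}\nabla w^\sharp\|_{L^2}\le C\|\nabla^Tw\|_{\cL^2}.$$
Integrating from $p=0$, where $w^\sharp=0$, and using Poincar\'e's inequality in the interior, we also get $\|w\|_{\cL^2}\le C\|\nabla^Tw\|_{\cL^2}$. Let $u$ be a smooth localization of $w^\sharp$ to a chart in which $p$ is a coordinate. The Riesz transforms are bounded on $L^2$ with the $A_2$ weight $|p|^{1/2}$ \cite[Chapter V]{St}. Hence
$$\langle u,(-\Delta)^{1/2}u\rangle\le C\big\||p|^{-1/4}u\big\|_{L^2}\big\||p|^{1/4}\nabla u\big\|_{L^2}.$$
Away from $p=0$ the same holds without weights. Summing gives $\|w\|_{\cH^{1/2}}^2\le C\|w\|_{\cL^2}\|\nabla^Tw\|_{\cL^2}$, and \eqref{product} follows from \eqref{sharp} with $s=0$.

For \eqref{holder}, extend $\lambda-\tilde\lambda$ by a reflection of order $k$, for which \eqref{extension} still holds. Interpolate $L^2$ between $H^{-1/2}$ and $H^k$, and use \eqref{sharp} with $s=-1/2$. For optimality take $0\not\equiv\chi\in C_c^\infty(D^o)$ and
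$$\tilde\lambda_j=\lambda+j^{-k}(\log j)^{-1}\chi\sin(jx_1).$$
Then $\tilde\lambda_j-\lambda\to0$ in $C^k$ and $\|\tilde\lambda_j-\lambda\|_{L^2}\asymp j^{-k}/\log j$. On the other hand, \eqref{sharp} gives $\|\tau-\tilde\tau_j\|_{\cH^0}\le Cj^{-k-1/2}/\log j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Take $\iota=\mathrm{Id}$ and $\eps=h^\beta$, with $1+\alpha<\beta<2$. Let
$$\tilde\lambda_h^2=1+\eps\chi(x)b(x_1/h),$$
where $\chi\in C_c^\infty(\{|x|<1/2\})$ and $b\in C_c^\infty(-1,1)$ are nonnegative and equal to $1$ at the origin. Then $\tilde\lambda_h\to1$ in $C^{1,\alpha}$, and $\|\tilde\lambda_h-1\|^2_{L^2}\asymp\eps^2h$.

Let $w=\tilde\tau_h-\tau$. Comparison with the straight segment gives $0\le w\le C\eps h/(h+|\theta_1|)$. It also gives $w=0$ unless the line meets $\{|x_1|\le h,\ |x|\le1/2\}$. Such lines have $r\ge1$, and for $a\geq h$ those with $|\theta_1|\le a$ have measure $O(a^2)$. Thus
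\begin{equation}\label{ex1}
\|w\|_{\cH^0}^2\le C\eps^2h^2|\log h|,\qquad\int_{|\theta_1|\le a}w\,d\mu\le C\eps ha.
\end{equation}
Minimizers are straight outside $\{|x|<1/2\}$. Moving an endpoint, while keeping fixed the point of the minimizer at distance $1/4$ from it, shows that $w$ is locally semiconcave in each variable for $r\ge1$, uniformly in $h$. As $w\ge0$, it follows that $|\nabla^Tw|^2\le Cw$ almost everywhere.

Now let $|\theta_1|\ge a:=A\sqrt\eps$, with $A$ large. Parametrize a minimizer $\gamma=(\gamma_1,\gamma')$ so that $|\dot\gamma|=\tilde\lambda_h$. Then $\ddot\gamma=\frac12\nabla\tilde\lambda_h^2$, so $\ddot\gamma'=O(\eps)$ in the slab $|x_1|\le h$, and $\ddot\gamma'=0$ outside it. Consequently
$$\dot\gamma_1^2=\tilde\lambda_h^2-|\dot\gamma'|^2$$
varies by $O(\eps)$. The mean of $\dot\gamma_1$ is comparable to $\theta_1$, so $\dot\gamma_1$ has constant sign and $|\dot\gamma_1|\ge c|\theta_1|$. The time spent in the slab is therefore $O(h/|\theta_1|)$, and $\dot\gamma'$ varies by $O(\eps h/|\theta_1|)$. By the same identity, $\dot\gamma_1$ differs from its initial value by $O(\eps h/\theta_1^2)$ where $\tilde\lambda_h=1$, and by $O(\eps/|\theta_1|)$ elsewhere. So the initial, final and mean velocities agree up to $O(\eps h/\theta_1^2)$. The first variation formula gives $|\nabla^Tw|\le C\eps h/\theta_1^2$ almost everywhere.

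Together with \eqref{ex1}, these bounds give
$$\|w\|_{\cH^1}^2\le C(\eps ha+\eps^2h^2a^{-2})\le C\eps^{3/2}h.$$
Hence $\|w\|^2_{\cH^{1/2}}\le C\|w\|_{\cH^0}\|w\|_{\cH^1}\le C\eps^2h\,(h^2/\eps)^{1/4}|\log h|^{1/2}=o(\eps^2h)$.
\end{proof}

\section{Proof of Lemma \ref{linear}}\label{seclinear}

In this section $\|\cdot\|$ is an $L^2$ norm and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. All gains of regularity come from the following averaging lemma. The multiplier in its proof is that of \cite{JLT}, modified so that its commutator with a Lipschitz force term is bounded.

\begin{lemma}\label{averaging}
Let $u,Xu\in L^2(\R^{2n})$, with $u$ supported in $D'\times\{|v|\le R\}$. For $0<\delta\le R$,
$$\Big\|\int u\,dv\Big\|_{H^{1/2}(\R^n)}\le C_R\big(\delta^{-1/2}\|u\|+\delta^{1/2}\|Xu\|\big).$$
The same holds with $X^*=-X-\operatorname{div}_vS$ in place of $X$.
\end{lemma}

\begin{proof}
After cutting off $S$ away from the support of $u$, we may assume $S\in C^1_c(\R^{2n})$. By Friedrichs' lemma we may assume $u\in C_c^\infty$. Let $(\xi,\zeta)$ be dual to $(x,v)$, let $\varkappa=(1+|\xi|^2+|\zeta|^2)^{1/2}$, and let $A$ be the bounded self-adjoint Fourier multiplier with symbol
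$$m=\sum_{j=1}^n\frac{\xi_j}{\varkappa}\,\frac{\zeta_j}{\langle\zeta\rangle}.$$

We use the commutator theorem of Coifman and Meyer \cite{CM}: if $P_1$ has a symbol in $S^1_{1,0}$ and $b$ is Lipschitz, then $\|[P_1,b]\|_{L^2\to L^2}\le C\|b\|_{W^{1,\infty}}$. For a multiplier $P$ with symbol in $S^0_{1,0}$, it shows that $[P,b\p_k]=[P\p_k,b]-P\,(\p_kb)$ is bounded. Apply this on $\R^{2n}$ to $\xi_j/\varkappa$, and on $\R^n_v$, for each fixed $x$, to $\zeta_j/\langle\zeta\rangle$. It follows that $[A,S\cdot\nabla_v]$ is bounded on $L^2$.

The commutator $[A,v\cdot\nabla_x]$ is the multiplier with symbol
$$\xi\cdot\nabla_\zeta m=\frac{|\xi|^2\langle\zeta\rangle^2-(\xi\cdot\zeta)^2}{\varkappa\langle\zeta\rangle^3}-\frac{(\xi\cdot\zeta)^2}{\varkappa^3\langle\zeta\rangle}\ge\frac{|\xi|^2}{\varkappa\langle\zeta\rangle^3}-1\ge\frac{\langle\xi\rangle}{\langle\zeta\rangle^4}-2,$$
where we used $\varkappa\le\langle\xi\rangle\langle\zeta\rangle$. Since $\langle[A,X]u,u\rangle=\langle Xu,Au\rangle-\langle Au,X^*u\rangle$, we obtain
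$$\iint\langle\xi\rangle\langle\zeta\rangle^{-4}|\hat u|^2\,d\xi\,d\zeta\le C\|u\|\big(\|u\|+\|Xu\|\big).$$
Finally, $\int u\,dv=\int u\beta\,dv$ for a fixed $\beta\in C_c^\infty(\R^n_v)$. By Plancherel and Cauchy--Schwarz in $\zeta$, the left side above controls $\|\int u\,dv\|_{H^{1/2}}^2$.
\end{proof}

\begin{lemma}\label{dual}
Let $h,\p_th\in L^2(\Gamma\times\R)$, with $h(\ell,t)=0$ unless $\gamma_\ell(t)$ is defined and lies in $D'$. For Schwartz functions $g$ and $0<\delta\le R$,
$$\Big|\iint h(\ell,t)g(\gamma_\ell(t))\,dt\,d\ell\Big|\le C_R\big(\delta^{-1/2}\|h\|+\delta^{1/2}\|\p_th\|\big)\|g\|_{H^{-1/2}}.$$
\end{lemma}

\begin{proof}
Define $u$ by $\langle u,\psi\rangle=\int_1^2\iint h\,\psi(\gamma_\ell(t),\kappa\dot\gamma_\ell(t))\,dt\,d\ell\,d\kappa$. The coordinates \eqref{flowbox} give $\|u\|\le C\|h\|$. Replacing $\psi$ by $X\psi$ and integrating by parts in $t$ gives $\|X^*u\|\le C\|\p_th\|$. The integral to be estimated is the pairing of $g$ with $\int u\,dv$, so Lemma \ref{averaging} applies.
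\end{proof}

Below, a {\it cutoff} is a smooth function with compact support in the interior of $D'$. Fix a cutoff $\chi$ equal to $1$ near $D$, and a cutoff $\chi'$ equal to $1$ on the support of $\chi$. Fix a radial $0\le\phi\in C_c^\infty(\R^n\setminus0)$, normalized so that $\int_\R\phi(x/t)|t|^{-n}dt=c|x|^{1-n}$ is the convolution kernel of $(-\Delta)^{-1/2}$. Let $\ell(x,v)\in\Gamma$ label the geodesic through $(x,v)$, and set
$$\cI g(\ell)=\int(\chi g)(\gamma_\ell(t))\,dt,\qquad\mathcal Bk(x)=\chi(x)\int\frac{\phi(v)}{F(x,v)}\,k(\ell(x,v))\,dv.$$

\begin{lemma}\label{bounded}
For $|s|\le\frac12$, the operators $\cI:H^s(\R^n)\to H^{s+1/2}(\Gamma)$ and $\mathcal B:H^{s+1/2}(\Gamma)\to H^{s+1}(\R^n)$ are bounded, uniformly over $\cK$.
\end{lemma}

\begin{proof}
By interpolation it suffices to treat $s=\pm\frac12$. For $\cI$ and $s=-\frac12$, apply Lemma \ref{dual} with $\delta=1$ and $h=k(\ell)\chi(\gamma_\ell(t))$, where $k\in L^2(\Gamma)$. For $s=\frac12$, differentiate under the integral, and apply the lemma to $\p_i(\chi g)$ with $h=k(\ell)\chi'(\gamma_\ell)\p_\ell\gamma_\ell^i$. This is allowed because $\p_\ell\gamma_\ell$ and $\p_\ell\dot\gamma_\ell$ are bounded.

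Next, $\mathcal Bk=\int u\,dv$, where $u=\chi\phi F^{-1}k\circ\ell$ and $Xu=X(\chi\phi)F^{-1}k\circ\ell$. For $j=0,1$, both have $H^j$ norm at most $C\|k\|_{H^j}$. Moreover $X\p_{x_i}u=\p_{x_i}Xu-\p_{x_i}S\cdot\nabla_vu$. Now apply Lemma \ref{averaging} to $u$ and to $\p_{x_i}u$.
\end{proof}

Call a family of operators indexed by $\lambda\in\cK$ {\it negligible} if each is compact and the family is continuous in the operator norm. This property passes to uniform limits. If it holds at both ends of a range of Sobolev indices, then by interpolation it holds throughout.

\begin{lemma}\label{parametrix}
For $|s|\le\frac12$, the family $\mathcal B\cI-\chi(-\Delta)^{-1/2}\chi$ is negligible from $H^s$ to $H^{s+1}$.
\end{lemma}

\begin{proof}
Let $\gamma=\gamma(x,v,t)$ be the geodesic with initial data $(x,v)$, where $t$ may have either sign. Let $\mathcal U$ be the set of $(x,v,t)$, $v\ne0$, for which it stays in the interior of $D'$ between times $0$ and $t$. For an amplitude $a$ with compact support in $\mathcal U$, put
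$$R_ag(x,v)=\int a(x,v,t)\,g(\gamma(x,v,t))\,dt,\qquad T_ag=\int R_ag\,dv.$$
Let $Z=\p_t$ and $Y=X-\p_t$. The group property of the flow gives $Y\gamma=0$ and $XR_ag=R_{Ya}g$.

{\it Step 1: a bound for $T_a$.} Suppose that $a,Ya,Za,ZYa$ are continuous and supported in $|t|\le\delta$. We claim that
\begin{equation}\label{Ta}
\|T_a\|_{H^{-1/2}\to H^{1/2}}\le C\sup\big(|a|+\delta|Ya|+\delta|Za|+\delta^2|ZYa|\big).
\end{equation}
For $k\in L^2(\R^{2n})$ define $u$ by $\langle u,\psi\rangle=\int a\,k(x,v)\,\psi(\gamma,\dot\gamma)\,dt\,dx\,dv$. The Jacobian of the flow is bounded above and below, so $\|u\|\le C\delta\|k\|\sup|a|$. Integration by parts in $t$ gives $\|X^*u\|\le C\delta\|k\|\sup|Za|$. As $\langle R_ag,k\rangle=\langle g,\int u\,dv\rangle$, Lemma \ref{averaging} yields
$$\|R_ag\|\le C\delta^{1/2}\sup(|a|+\delta|Za|)\,\|g\|_{H^{-1/2}}.$$
The same bound holds with $Ya$ in place of $a$. A second application of Lemma \ref{averaging}, now to $R_ag$, proves \eqref{Ta}.

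{\it Step 2: behavior at $t=0$.} Write $a=\cO(t^j)$ if $a,Ya,Za,ZYa$ are continuous in $(\lambda,x,v,t)$ for $t\ne0$ and, locally uniformly in all variables including at $t=0$,
$$|a|+|t|\,|Ya|+|t|\,|Za|+t^2|ZYa|\le C|t|^j.$$
Orders add under multiplication, $t^{-1}=\cO(t^{-1})$, and smooth functions of $\cO(1)$ quantities are $\cO(1)$. The functions $x,v,\gamma$ are $\cO(1)$. Differentiating the group property with respect to $(x,v)$, and then along the flow, gives
$$Y\p_x\gamma=-\p_v\gamma\,\p_xS(x,v),\qquad Y\p_v\gamma=-\p_x\gamma-\p_v\gamma\,\p_vS(x,v).$$
Also $Y(\gamma-x-tv)=-tS(x,v)$. The variational equation gives $\p_x\dot\gamma=O(t)$ and $\p_v\dot\gamma=\mathrm{Id}+O(t)$. It follows that
$$\gamma-x-tv,\qquad\p_v\gamma-t\,\mathrm{Id},\qquad\p_x\gamma-\mathrm{Id}$$
are all $\cO(t^2)$. Therefore
$$\Theta:=(\gamma-x)/t=v+\cO(t),\qquad J:=\det(t^{-1}\p_v\gamma)=1+\cO(t).$$

For $t\ne0$ the map $v\mapsto y=\gamma(x,v,t)$ has a $C^1$ inverse $v(x,y,t)$. It equals $\dot\sigma_{x,y}(0)/t$ if $t>0$, and $\dot\sigma_{y,x}(1)/|t|$ if $t<0$. Hence $J>0$ and $|\Theta|\asymp|v|$, and the operator $T_{bJ}$ has the integral kernel
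\begin{equation}\label{kernel}
\int b(x,v(x,y,t),t)\,|t|^{-n}\,dt.
\end{equation}

{\it Step 3: compactness.} Let $a=\cO(t)$ have compact support in $\mathcal U$, uniformly in $\lambda$. We show that $T_a:H^{-1/2}\to H^{1/2}$ is negligible. Take a smooth dyadic partition in $t$. By \eqref{Ta}, the piece with $|t|\asymp2^{-j}$ has norm $O(2^{-j})$. So we may assume that $a$ vanishes near $t=0$.

Use the $C^1$ coordinates $(q,t_1,t_2)$ on $\mathcal U$, where $q$ is the vector with which the geodesic enters $D_\eta$, $t_1$ is the time it then needs to reach $(x,v)$, and $t_2=t_1+t$. In these coordinates $Y=\p_{t_1}$ and $Z=\p_{t_2}$. Mollify $b=a/J$ in $q$, using a partition of unity in $q$. We obtain $C^1$ functions $b_j$ which converge to $b$ together with their $Y$, $Z$ and $ZY$ derivatives, uniformly in all variables including $\lambda$. By \eqref{Ta}, $T_{b_jJ}\to T_a$ uniformly over $\cK$. By \eqref{kernel}, the kernel of $T_{b_jJ}$ lies in $C^1_c(\R^{2n})\subset H^1(\R^{2n})$ and depends continuously on $\lambda$ in that space. The $H^1$ norm of a kernel bounds the Hilbert--Schmidt norm from $H^{-1/2}$ to $H^{1/2}$. So $T_{b_jJ}$ is negligible, and hence so is $T_a$.

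{\it Step 4: conclusion.} Let $Ng(x)=\iint\phi(v)g(\gamma)\,dt\,dv$, integrated over $\mathcal U$, and let $L=N-(-\Delta)^{-1/2}$. Then $\mathcal B\cI=\chi N\chi$. By \eqref{kernel} and the choice of $\phi$, for any cutoffs $\chi_1,\chi_2$ we have
$$\chi_1L\chi_2=T_a,\qquad a=\chi_1(x)\chi_2(\gamma)\big(\phi(v)-\phi(\Theta)J\big)=\cO(t).$$
This amplitude has compact support in $\mathcal U$, because each $D_c$ is simple. Step 3 now proves the lemma for $s=-\frac12$. Differentiating under the integral gives
$$\p_j(\chi L\chi g)=(\p_j\chi)L\chi g+\chi L\chi'\p_j(\chi g)+\sum_iT_{a_{ij}}\p_i(\chi g),$$
where $a_{ij}=\chi(x)\phi(v)\chi'(\gamma)(\p_{x_j}\gamma^i-\delta_{ij})=\cO(t)$. By Step 3, each term is negligible from $H^{1/2}$ to $H^{1/2}$. This proves the case $s=\frac12$, and interpolation gives the rest.
\end{proof}

\begin{lemma}\label{injective}
If $g\in H^{1/2}(\R^n)$ is supported in $D$ and $\cI g=0$, then $g=0$.
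\end{lemma}

\begin{proof}
First let $g$ be real, smooth and supported where $\chi=1$. By Lemma \ref{open} applied to $D_\eta$, the factors $(1+\eps g)\lambda$ lie in one class $\Lambda(\lambda_0,\lambda_m,M)$ on $D_\eta$ for all small $\eps$. Let $\tau_\eps$ and $\sigma^\eps$ be their distances and geodesics. Since minimizers are unique,
$$\p_\eps\tau_\eps(x,y)=\int_0^1g(\sigma^\eps_{x,y})F(\sigma^\eps_{x,y},\dot\sigma^\eps_{x,y})\,dt.$$
On $\p D_\eta\times\p D_\eta$ the right side vanishes near the diagonal, and it is continuous in $\eps$ with values in $C^1$. At $\eps=0$ it is $\cI g$, written in the $C^1$ coordinates $(x,y)$ on $\Gamma$. Apply Theorem \ref{energy} on $D_\eta$, divide by $\eps$, and let $\eps\to0$. We get
$$\|g\|_{L^2}\le C\|\cI g\|_{H^1(\Gamma)},$$
with $C$ independent of $g$. By mollification and Lemma \ref{bounded}, this extends to all $g\in H^{1/2}$ supported in $D$.
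\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
We have $(If)^\lambda=\cI(1_Df)$. By Lemmas \ref{lines} and \ref{bounded}, it remains to prove $\|g\|_{H^s}\le C\|\cI g\|_{H^{s+1/2}}$ for $g$ supported in $D$, uniformly over $\cK$. The operator $(1-\Delta)^{1/2}\chi(-\Delta)^{-1/2}\chi-\chi^2$ is pseudodifferential of order $-1$ and is compact on every $H^s$. So Lemma \ref{parametrix} gives
\begin{equation}\label{fredholm}
(1-\Delta)^{1/2}\mathcal B\cI g=g+K_\lambda g\qquad(\operatorname{supp}g\subset D),
\end{equation}
where $K_\lambda$ is negligible on $H^s(\R^n)$ for all $|s|\le\frac12$.

Suppose that the estimate fails. Then there are $\lambda_j\to\lambda$ in $\cK$ and $g_j$ supported in $D$ with $\|g_j\|_{H^s}=1$ and $\|\cI_{\lambda_j}g_j\|_{H^{s+1/2}}\to0$. By \eqref{fredholm}, $g_j+K_\lambda g_j\to0$ in $H^s$. A subsequence of $g_j$ therefore converges to some $g$ of norm one, and $g+K_\lambda g=0$. The operators $\cI_{\lambda_j}:H^s\to L^2$ are uniformly bounded and converge to $\cI_\lambda$ on smooth functions. So $\cI_\lambda g=0$.

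The operator $\mathrm{Id}+K_\lambda$ has index zero on both $H^{1/2}$ and $H^s$. Since $H^{1/2}$ is dense in $H^s$, the dimension of its cokernel on $H^s$ is at most that on $H^{1/2}$. The same is then true of the kernels, so the two kernels coincide. Thus $g\in H^{1/2}$, which contradicts Lemma \ref{injective}.
\end{proof}

\section{Proof of Lemma \ref{remainder}}\label{secremainder}

We control $Q$ and its gradient by a quantity that is sublinear in $\varphi$ and involves only the geodesics of $F$. For $\psi\in C^1$, distinct $x,y\in D$ and $\sigma=\sigma_{x,y}$, let
$$U_\psi(t)=\int_0^tB(\sigma,\dot\sigma)\nabla\psi(\sigma)\,dt',\qquad E\psi(x,y)=\frac1r\,\|U_\psi-\bar U_\psi\|_{L^2(0,1)},$$
where $\bar U_\psi$ is the mean of $U_\psi$ on $[0,1]$. As $|B(\sigma,\dot\sigma)|\le Cr^2$, we have
\begin{equation}\label{Esup}
E\psi\le Cr\|\nabla\psi\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{pointwise}
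If $\eps$ is small, then $0\le Q\le Cr(E\varphi)^2$ and $|\nabla_{x,y}Q|\le Cr\,E\varphi$.
\end{lemma}

\begin{proof}
Write $U=U_\varphi$ and $\tilde S=S_{\tilde\lambda}$. Let $\hat\sigma$ be the $\tilde F$-geodesic with initial data $(x,\dot\sigma(0)-\bar U)$. By \eqref{spray},
$$\dot{\hat\sigma}(t)-\dot\sigma(t)=U(t)-\bar U+\int_0^t\big[\tilde S(\hat\sigma,\dot{\hat\sigma})-\tilde S(\sigma,\dot\sigma)\big]\,dt'.$$
Since $|U|\le C\eps r^2$, Gronwall's inequality shows that $\hat\sigma$ stays in $D'$ on $[0,1]$. It also shows that $\dot{\hat\sigma}-\dot\sigma$ is $O(\eps r^2)$ in $L^\infty$ and $O(rE\varphi)$ in $L^2$. Both bounds then hold for $|\hat\sigma(1)-y|$. Let $\tilde\sigma$ be the $\tilde F$-geodesic from $x$ to $y$. By \eqref{geo1} for $\tilde F$, we have $|\dot{\hat\sigma}-\dot{\tilde\sigma}|\le C|\hat\sigma(1)-y|$. So $d=\sigma-\tilde\sigma$ vanishes at both ends and satisfies
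\begin{equation}\label{displacement}
\|\dot d\|_{L^\infty}\le C\eps r^2,\qquad\|\dot d\|_{L^2}\le Cr\,E\varphi.
\end{equation}
Expand the integrand of $Q=\int_0^1[\tilde F(\sigma,\dot\sigma)-\tilde F(\tilde\sigma,\dot{\tilde\sigma})]\,dt$ about $\tilde\sigma$. The linear term integrates to zero, and all intermediate velocities have size comparable to $r$. Therefore
\begin{equation}\label{Qbound}
Q\le C\int_0^1\big(r|d|^2+|d||\dot d|+r^{-1}|\dot d|^2\big)\,dt\le Cr(E\varphi)^2.
\end{equation}

For the gradient we use the Weierstrass excess formula. For $z\in D\setminus\{x\}$, let $e(x,z)$ and $\tilde e(x,z)$ be the Euclidean unit vectors in the directions of $\dot\sigma_{x,z}(1)$ and $\dot{\tilde\sigma}_{x,z}(1)$. Put $\vartheta=e-\tilde e$. Applying \eqref{displacement} to the pair $(x,z)$, and \eqref{geo2} to both metrics, we find
$$|\vartheta|\le C\eps|x-z|,\qquad|\nabla_{x,z}\vartheta|\le C.$$
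Now set $z=\sigma_{x,y}(t)$, so that $e=\dot\sigma/|\dot\sigma|$. By \eqref{firstvar}, $\frac d{dt}\tilde\tau(x,z)=\p_v\tilde F(z,\tilde e)\cdot\dot\sigma$. Euler's identity and Taylor's formula give
$$Q=\int_0^1|\dot\sigma|\,\big[\tilde F(z,e)-\p_v\tilde F(z,\tilde e)\cdot e\big]\,dt=\int_0^1|\dot\sigma|\;\vartheta\cdot H(z,e,\vartheta)\vartheta\,dt,$$
where $H=\int_0^1\kappa\,\p_v^2\tilde F(z,e-\kappa\vartheta)\,d\kappa$ is a $C^1$ function of its arguments.

The matrix $\p_v^2\tilde F(z,v)$ is nonnegative with kernel $\R v$, and $\vartheta\cdot(e-\kappa\vartheta)=(\frac12-\kappa)|\vartheta|^2$. So for small $\eps$ we have $Q\ge cr\int_0^1|\vartheta|^2dt$. At fixed $t$, the $(x,y)$-gradients of $z$, $|\dot\sigma|$ and $\vartheta$ are $O(1)$, and that of $e$ is $O(1/r)$. Differentiating under the integral,
$$|\nabla_{x,y}Q|\le C\int_0^1\big(|\vartheta|^2+r|\vartheta|\big)\,dt\le Cr\int_0^1|\vartheta|\,dt\le C(rQ)^{1/2}.$$
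Together with \eqref{Qbound} this proves the lemma.
\end{proof}

From now on $x,y\in\p D$.

\begin{lemma}\label{Lq}
With $q=3-2s\in(2,4]$, we have $\int(E\varphi)^q\,d\mu\le C\eps^{q-2}\|\varphi\|_{H^s(\R^n)}^2$.
\end{lemma}

\begin{proof}
For $0<\delta\le\operatorname{diam}D$, let $A_\delta$ be the set of chords with $\delta/2<r\le\delta$. We first show that for Schwartz functions $\psi$, uniformly in $\delta$,
\begin{equation}\label{EL2}
\|E\psi\|_{L^2(A_\delta,\mu)}\le C\|\psi\|_{H^{1/2}}.
\end{equation}
By Lemma \ref{lines} we may replace $d\mu$ by $d\ell$. By duality and integration by parts, the norm is then the supremum of
$$\int_{A_\delta}\frac1r\int_0^1k(\ell,t)\cdot B(\sigma,\dot\sigma)\nabla\psi(\sigma)\,dt\,d\ell$$
over vector functions $k$ that vanish at $t=0,1$ and satisfy $\iint|\p_tk|^2\le1$. Reparametrize the chords by $F$-arclength and use the homogeneity of $B$. The integral becomes $\iint h\cdot\nabla\psi(\gamma_\ell)\,dt\,d\ell$, where $h=(\tau/r)B(\gamma_\ell,\dot\gamma_\ell)^Tk$ on the chord and $h=0$ elsewhere. The chords have length comparable to $\delta$, and $h$ vanishes at their ends. So $\|h\|_{L^2}\le C\delta^{1/2}$ and $\|\p_th\|_{L^2}\le C\delta^{-1/2}$. Lemma \ref{dual} now gives \eqref{EL2}.

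Next we split $\varphi$ according to the level of $E\varphi$, as in the Marcinkiewicz theorem. Fix $\beta\in C_c^\infty(\R^n)$ with $\beta(0)=1$, and define $\varphi_\kappa$ by $\hat\varphi_\kappa(\xi)=\beta(\kappa\xi)\hat\varphi(\xi)$ for $0<\kappa\le1$. Then $\|\nabla(\varphi-\varphi_\kappa)\|_{L^\infty}\le C\eps\kappa$. By \eqref{Esup} there is $C_0$ such that, on $A_\delta$,
$$E\varphi\le C_0\delta\eps,\qquad E\varphi\le E\varphi_\kappa+C_0\delta\eps\kappa.$$
Chebyshev's inequality and \eqref{EL2} give
$$\mu\big(A_\delta\cap\{E\varphi>2C_0\delta\eps\kappa\}\big)\le C(\delta\eps\kappa)^{-2}\|\varphi_\kappa\|^2_{H^{1/2}}.$$
Integrating the distribution function and using $q>2$, we obtain
\begin{align*}
\int_{A_\delta}(E\varphi)^q\,d\mu&\le C(\delta\eps)^{q-2}\int_0^1\kappa^{q-3}\|\varphi_\kappa\|_{H^{1/2}}^2\,d\kappa\\
&\le C(\delta\eps)^{q-2}\int\langle\xi\rangle^{3-q}|\hat\varphi(\xi)|^2\,d\xi.
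\end{align*}
Since $3-q=2s$, summing over $\delta=2^{-j}\operatorname{diam}D$, $j\geq0$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{remainder}]
By Lemma \ref{pointwise} and \eqref{measure}, on $\{|z|<1\}$ we have
$$0\le Q^\sharp\le C(E\varphi)^2,\qquad|Q^\sharp|+|\nabla Q^\sharp|\le C\,E\varphi.$$
By \eqref{Esup}, $Q^\sharp$ tends to zero at $|z|=1$, so it is Lipschitz on $\mathcal T$. Let $\nu=s+\frac12$, so that $q=4-2\nu$. The exponents $p_0=q/2$ and $p_1=q$ are admissible in \eqref{GN}, and we get
$$\|Q\|_{\cH^\nu}\le C\|E\varphi\|_{L^q(\mu)}^{2(1-\nu)+\nu}=C\Big(\int(E\varphi)^q\,d\mu\Big)^{1/2}.$$
By Lemma \ref{Lq} and \eqref{extension}, the right side is at most $C\eps^{1/2-s}\|\varphi\|_{H^s_D}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} Y.~M. Assylbekov and P. Stefanov, {\it Sharp stability estimate for the geodesic ray transform}, Inverse Problems 36 (2020); arXiv:1806.00707.

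\bibitem{BZ} G. Bao and H. Zhang, {\it Stability for the lens rigidity problem}, Arch. Ration. Mech. Anal. 225 (2017); arXiv:1401.1019.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, {\it Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{BG} J.~H. Bernstein and M.~L. Gerver, {\it On a problem of integral geometry for a family of geodesics and on an inverse kinematic problem of seismics}, Dokl. Akad. Nauk SSSR 243 (1978), 302--305.

\bibitem{Be} G. Beylkin, {\it Stability and uniqueness of the solution of the inverse kinematic problem of seismology in the multidimensional case}, Zap. Nauchn. Sem. LOMI 84 (1979), 3--6.

\bibitem{CM} R. Coifman and Y. Meyer, {\it Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier 28 (1978), no.~3, 177--202.

\bibitem{Cr} C.~B. Croke, {\it Rigidity and the distance between boundary points}, J. Differential Geom. 33 (1991), 445--464.

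\bibitem{IK} J. Ilmavirta and A. Kykk\"anen, {\it Pestov identities and X-ray tomography on manifolds of low regularity}, arXiv:2112.05523.

\bibitem{IKL} J. Ilmavirta, A. Kykk\"anen and K. Lam, {\it Microlocal analysis of the X-ray transform in non-smooth geometry}, arXiv:2309.12702.

\bibitem{Iv} S. Ivanov, {\it Local monotonicity of Riemannian and Finsler volume with respect to boundary distances}, Geom. Dedicata 164 (2013), 83--96.

\bibitem{JLT} P.-E. Jabin, H.-Y. Lin and E. Tadmor, {\it Commutator method for averaging lemmas}, arXiv:2003.05047.

\bibitem{KMS} P. Kirkkopelto, M. Manu and M. Salo, {\it Regularity for the geodesic X-ray transform in nonsmooth geometry}, arXiv:2606.14221.

\bibitem{LZ} K. Lam and H. Zhou, {\it Conformal boundary rigidity for simple Finsler metrics}, arXiv:2609.09527.

\bibitem{Mu77} R.~G. Mukhometov, {\it The problem of the recovery of a two-dimensional Riemannian metric and integral geometry}, Dokl. Akad. Nauk SSSR 232 (1977), 32--35.

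\bibitem{Mu81} R.~G. Mukhometov, {\it On a problem of reconstructing Riemannian metrics}, Sibirsk. Mat. Zh. 22 (1981), no.~3, 119--135.

\bibitem{Na} F. Natterer, {\it The Mathematics of Computerized Tomography}, Teubner and Wiley, 1986.

\bibitem{PS} G.~P. Paternain and M. Salo, {\it A sharp stability estimate for tensor tomography in non-positive curvature}, arXiv:2001.04334.

\bibitem{Sh} Z. Shen, {\it Lectures on Finsler Geometry}, World Scientific, 2001.

\bibitem{SU} P. Stefanov and G. Uhlmann, {\it Boundary rigidity and stability for generic simple metrics}, J. Amer. Math. Soc. 18 (2005), 975--1003.

\bibitem{St} E.~M. Stein, {\it Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{TZ} A. Tarikere and H. Zhou, {\it Stability and statistical inversion of travel time tomography}, arXiv:2309.12544.

\end{thebibliography}

\end{document}
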